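\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\one{{\mathbf 1}}
\def\ee{{\mathbf e}}
\def\ep{\varepsilon}
\def\al{\alpha}
\def\del{\delta}
\def\gam{\gamma}
\def\muP{\mu_{\mathrm{Per}}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Persson's Law of Rubber Friction]{Persson's Law of Rubber Friction for Gaussian Surfaces With a Broad Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

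\begin{abstract}
We prove that Persson's formula for the friction coefficient of a viscoelastic half-space sliding on a rigid Gaussian surface is asymptotically exact when the mean square slope of the surface is spread over many octaves. The relative error is bounded by a power of the largest share carried by one octave, uniformly in the sliding speed and in the relaxation times. The contact set and the contact pressure are identified in terms of a stopped random walk. The underlying obstacle problem is nonlocal and non-symmetric, and it has no comparison principle.
\end{abstract}
\keywords{Nonlocal Obstacle Problem, Random Media, Contact Set, Viscoelasticity, Rubber Friction}
\subjclass[2020]{35R60, 35J86, 60G60, 74D05, 74M10, 74M15}

\maketitle

\section{Introduction And Main Result}\label{sec:Intro}

\subsection{A Brief Introduction}
The subject of this paper is the friction generated by the nonlocal obstacle problem
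\begin{equation}\label{eq:Main}
u\geq h,\qquad P:=p+Mu\geq0,\qquad P\,(u-h)=0\qquad\text{a.e. in }\T=(\R/L\Z)^2 .
\end{equation}
The obstacle $h$ is a nonzero, centered, stationary Gaussian field with finitely many Fourier modes. Its spectrum is $\Phi_k=\E|\hat h_k|^2$, $k\in(2\pi/L)\Z^2$, and $\Phi_0=0$. The number $p>0$ is given, and $M$ is the Fourier multiplier with symbol
\begin{equation}\label{eq:Symbol}
m(k)=|k|\,E(vk_1),\qquad E(\omega)=E_0+\int_0^\infty\frac{i\omega t}{1+i\omega t}\,\nu(dt).
\end{equation}
Here $v>0$, $E_0>0$, and $\nu$ is a finite nonzero positive measure on $(0,\infty)$. We put $E_\infty=E_0+\nu((0,\infty))$.

This is the standard small slope model of a linear viscoelastic half-space which slides at speed $v$ over a rigid surface of height $h$. The function $u$ is the normal displacement, $P$ is the contact pressure, and $p$ is the nominal pressure. The function $E$ is the complex Young modulus, with relaxation spectrum $\nu$; a constant factor involving the Poisson ratio has been absorbed into it. For each $h$ there is a unique solution in $H^1(\T)$ (Lemma \ref{lem:Existence}).

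The interface carries no shear stress. There is nevertheless a drag, because the material responds with a delay and the pressure is larger on the rising slopes of $h$. The friction coefficient is
\begin{equation}\label{eq:Mu}
\mu=\frac1p\,\E\big[P\,\partial_1h\big].
\end{equation}
Throughout, $\P$ and $\E$ refer to a random surface $h$ together with an independent uniform point $x\in\T$.

In 2001 Persson \cite{Pe01} proposed a closed formula for $\mu$, which is now widely used to predict rubber friction. Define
\begin{equation}\label{eq:VA}
V(q)=\sum_{|k|\leq q}|m(k)|^2\Phi_k,\qquad A(q)=\erf\Big(\frac{p}{\sqrt{2V(q)}}\Big),
\end{equation}
with $A(q)=1$ if $V(q)=0$. The prediction is that $\mu$ equals
\begin{equation}\label{eq:MuPersson}
\muP=\frac1p\sum_k k_1\im m(k)\,A(|k|)\,\Phi_k .
\end{equation}
Its derivation rests on two closure assumptions. The first is that the local pressure diffuses as finer roughness is added, at the same rate as in full contact, until it is absorbed at zero. The second is that the spectrum of $u$ is the spectrum of $h$ multiplied by the surviving fraction $A(|k|)$. To our knowledge it has remained open whether (\ref{eq:MuPersson}) follows from (\ref{eq:Main}) in any regime of partial contact. We show that it does when each scale makes only a small contribution to the slope, which is the regime in which one can hope for a diffusion.

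\subsection{Main Theorems and Propositions}
For $j\in\Z$ let $O_j=\{2^{j-1}<|k|\leq2^j\}$ be the $j$-th octave, and set
\begin{equation}\label{eq:Slopes}
s_j^2=\sum_{k\in O_j}|k|^2\Phi_k,\qquad \sigma^2=\sum_js_j^2=\E|\nabla h|^2,\qquad \ep=\frac{\max_js_j}{\sigma}.
\end{equation}
The small parameter is $\ep$. The structural assumptions (\ref{eq:A1})--(\ref{eq:A3}) are listed in Section \ref{sec:Assumptions} and involve one constant, $\Gamma$. There are an absolute constant $\gam>0$, and constants $\ep_0>0$ and $C$ depending only on $\Gamma$, such that the next three statements hold whenever
\begin{equation}\label{eq:Regime}
\ep\leq\ep_0\qquad\text{and}\qquad p\geq\ep^\gam E_\infty\sigma .
\end{equation}

\begin{thm}[The Friction Law]\label{thm:Friction}
Assume (\ref{eq:A1}), (\ref{eq:A2}) and (\ref{eq:A3}). Then
\[
\Big|\frac{\mu}{\muP}-1\Big|\leq C\ep^\gam .
\]
\end{thm}

The error is relative, and it is uniform in $v$, $\nu$ and $L$. The second theorem justifies the first closure assumption. It also says where the contact occurs on a given surface.

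\begin{thm}[The Sliding Contact Set]\label{thm:Contact}
Assume (\ref{eq:A1}) and (\ref{eq:A2}). Let $W_j$ be the part of $Mh$ with frequencies $|k|\leq2^j$, and let $T=\{p+W_j>0\text{ for all }j\}$. Then
\begin{gather*}
\P\big(\{u=h\}\triangle T\big)\leq C\ep^\gam,\qquad \big|\P(u=h)-A(\infty)\big|\leq C\ep^\gam,\\
\E\big|P-(p+Mh)\one_T\big|\leq C\ep^\gam(p+E_\infty\sigma).
\end{gather*}
\end{thm}

Theorem \ref{thm:Friction} cannot be read off from Theorem \ref{thm:Contact}. The drag $p\mu$ is at most of order $\ep^2E_\infty\sigma^2$, far below the error made by inserting the last estimate into (\ref{eq:Mu}). It may also be produced by just a few octaves. One needs the second closure assumption at every single scale, and this is our main proposition. For $y\in\R^2$ put
\begin{equation}\label{eq:Q}
r_j=2^{-j},\qquad \al_j=\al_j(y)=\min\{1,|y|/r_j\},\qquad Q(y)=\sum_j\al_j^2s_j^2r_j .
\end{equation}

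\begin{prop}[The Displacement Spectrum]\label{prop:Spectrum}
Assume (\ref{eq:A1}), (\ref{eq:A2}) and (\ref{eq:A3}). Then for every $y\in\R^2$,
\[
\Big|\sum_k|k|\,|e^{ik\cdot y}-1|^2\Big(\E|\hat u_k|^2-A(|k|)\Phi_k\Big)\Big|\leq C\ep^{2\gam}Q(y).
\]
\end{prop}

\begin{rem}[Self-affine surfaces]\label{rem:SelfAffine}
Let $\Phi_k$ be proportional to $|k|^{-2-2H}$ for $q_0<|k|\leq q_1$ and zero otherwise, where $7/8\leq H\leq1$ and $q_1\geq4q_0$. For all large $L$, (\ref{eq:A2}) and (\ref{eq:A3}) hold with an absolute constant, and $\ep^2$ is at most an absolute multiple of $1-H+1/\log(q_1/q_0)$. So (\ref{eq:MuPersson}) becomes exact as $H\to1$ and $q_1/q_0\to\infty$, at any relative rate. We make no claim for a fixed $H<1$, where the last octave keeps a fixed share of the slope. The exponent $\gam$ given by the proof is very small.
\end{rem}

\begin{rem}[An explicit case]\label{rem:Explicit}
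In Remark \ref{rem:SelfAffine} take $H=1$ and a single relaxation time $t$. Let $1/(vt)=q_0(q_1/q_0)^\theta$, and fix $\theta\in(0,1)$, $p$, $\sigma$, $E_0$ and $E_\infty$. Since $\int_{\R^2}|k|^{-3}\ell k_1^2(1+\ell^2k_1^2)^{-1}dk=2\pi$ for all $\ell>0$, Theorem \ref{thm:Friction} gives
\[
\mu\sim\frac{(E_\infty-E_0)\,\sigma^2}{p\,\log(q_1/q_0)}\,\erf\Big(\frac{p}{E_0\sigma\sqrt{2\theta}}\Big)
\]
as $L\to\infty$ and then $q_1/q_0\to\infty$. Later versions of the theory multiply $A$ in (\ref{eq:MuPersson}) by an empirical factor $c+(1-c)A^2$ with $c$ near $1/2$; see \cite{Ci17,ScPe}. This example shows that the only value of $c$ which is compatible with broad spectra is the original one, $c=1$.
\end{rem}

\begin{rem}[Very small loads]
Some lower bound on $p$ is necessary. Fix $L$ and $h$, and let $\rho\geq0$ be smooth with mean one. From $\int(p\rho-P)(u-h)\geq0$ and the coercivity of $M$,
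\[
\int(P-p\rho)h\geq\int uMu-p\int(\rho-1)u\geq-C_\rho\,p^2 .
\]
Hence as $p\to0$ the density $P/p$ concentrates at the maxima of $h$, where $\nabla h=0$. By dominated convergence $\mu\to0$, while $\muP$ has a positive limit.
\end{rem}

\subsection{Organization of The Paper}
Section \ref{sec:Background} discusses earlier work and the plan of the proof. In Section \ref{sec:Dichotomy} we introduce the apparent contact sets and prove a dichotomy which is valid at most scales. Section \ref{sec:OneScale} solves (\ref{eq:Main}) approximately at any scale where the dichotomy holds, and Section \ref{sec:Summing} adds up the scales. The main results are proved in Section \ref{sec:Proofs}. Two routine lemmas are kept for the Appendix, Section \ref{sec:Appendix}.

\subsection{Assumptions}\label{sec:Assumptions}
A constant $\Gamma\geq1$ is fixed.

\textbf{\underline{Ellipticity:}} The glassy and rubbery moduli are comparable,
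\begin{equation}\label{eq:A1}
E_\infty\leq\Gamma E_0 .
\end{equation}

\textbf{\underline{Angular Spread:}} No octave consists mainly of grooves parallel to the motion,
\begin{equation}\label{eq:A2}
\sum_{k\in O_j,\ |k_1|\leq\eta|k|}|k|^2\Phi_k\leq\Gamma\eta\,s_j^2\qquad\text{for all }j\in\Z,\ \eta\in[\ep,1].
\end{equation}

\textbf{\underline{A Band Without Gaps:}} There are integers $j_0\leq j_1$ such that
\begin{equation}\label{eq:A3}
\begin{aligned}
&s_i=0&&\text{unless }j_0-1\leq i\leq j_1+1,\\
&s_i\leq\Gamma\,2^{|i-j|/8}s_j&&\text{for all }i\in\Z\text{ and }j_0\leq j\leq j_1.
\end{aligned}
\end{equation}

Assumptions (\ref{eq:A1}) and (\ref{eq:A2}) are in force from now on, and $\ep$ is small in terms of $\Gamma$. After multiplying $h$, $E$ and $p$ by constants, we may and do take
\[
\sigma=1,\qquad E_\infty=1 .
\]
It then follows from (\ref{eq:Symbol}) that $m(-k)=\overline{m(k)}$ and
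\begin{equation}\label{eq:SymbolBounds}
\re m(k)\geq|k|/\Gamma,\qquad|m(k)|\leq|k|,\qquad|\omega|\,|E(\omega)-E(\omega')|\leq|\omega-\omega'| .
\end{equation}

\subsection{Notation}
\begin{enumerate}
\item $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $\Gamma$.
\item The gap is $g=u-h$, and $f=Mh$. Thus $P=p+f+Mg$.
\item $\norm{F}_q=(\E|F|^q)^{1/q}$, $\ip FG=\E[FG]$, and
\[
[F]^2=\E\sum_k|k||\hat F_k|^2,\qquad[F]_*^2=\E\sum_{k\neq0}|k|^{-1}|\hat F_k|^2 .
\]
For real $F$ we have $\ip{MF}{F}\geq[F]^2/\Gamma$ and $[MF]_*\leq[F]$.
\item $\del_yF=F(\cdot+y)-F$. The multiplier with symbol $a$ is $a(D)$, and $\Delta_j=\one_{O_j}(D)$. The enlarged octave is $\tilde O_j=\{2^{j-2}\leq|k|\leq2^{j+1}\}$.
\item For a kernel $\varphi$ on $\R^2$, $\varphi_j(x)=r_j^{-2}\varphi(x/r_j)$. In convolutions, functions on $\T$ are regarded as periodic functions on $\R^2$.
\item The frequency envelope of the slopes (cf.\ \cite{Tao}) is $d_j=\sup_i2^{-|i-j|/8}s_i$. It satisfies
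\begin{equation}\label{eq:Envelope}
s_j\leq d_j\leq\ep,\qquad d_i\leq2^{|i-j|/8}d_j,\qquad1\leq\sum_jd_j^2\lesssim1 .
\end{equation}
The \emph{weight} of a set $I\subset\Z$ is $\sum_{j\in I}d_j^2$.
\item Any field $\xi=a(D)h$ is stationary and Gaussian, so $\norm\xi_4\lesssim\norm\xi_2$. This is used without comment.
\end{enumerate}

\section{Background and Main Ideas}\label{sec:Background}

\subsection{Background}
The connection between rubber friction and the loss modulus goes back to the experiments of Grosch \cite{Gr}. Multiscale theories of it were given by Kl\"uppel and Heinrich \cite{KlHe} and by Persson \cite{Pe01}; a recent survey is \cite{PeXu}. For elastic contact the older theories are the hierarchical model of Archard \cite{Ar} and the independent asperity models \cite{BGT,GW}. Archard's iteration was applied to Weierstrass profiles in \cite{CDBJ}. That such an iteration with small steps leads formally to a diffusion of the pressure is a known heuristic, see \cite{Ba}. It treats successive scales as infinitely far apart, which is not assumed here.

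The closure assumptions of \cite{Pe01} have been examined many times. Manners and Greenwood \cite{MaGr} stressed that the diffusion equation is derived for full contact. M\"uller-free simulations are available for each step: Dapp, Prodanov and M\"user \cite{DPM} found numerically that the individual assumptions fail, and in particular that points re-enter contact. For sliding, the simulations \cite{ScPe,SuMu} show approximate agreement with the theory. A formal expansion around the elastic theory is given in \cite{Mu08}. Recent work \cite{Ci26,JWB,Mu26} replaces the diffusion of the pressure by a diffusion of the gap. As explained in \cite{Ci26}, that closure is exact for a hierarchical solid but not for a half-space.

On the rigorous side, random fractional obstacle problems have been homogenized when the obstacle is carried by many small, separated sets \cite{CaMe,DFZ}. An oscillating Coulomb coefficient in steady elastic sliding is homogenized in \cite{BaIu}. These works do not treat an obstacle which oscillates on a whole range of scales, or a viscoelastic solid.

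The operator $M$ is not symmetric, so (\ref{eq:Main}) is not a minimization problem. It does not obey a maximum principle either. Indeed, for one relaxation time $M=E_\infty|D|-(E_\infty-E_0)|D|G$, where $G$ is an average along a half-line, and the kernel of $M$ is positive near that half-line. What remains is the coercivity of $M$ and the signs of $P$ and $g$.

\subsection{Main Ideas For Proposition \ref{prop:Spectrum}}
Let $X_j$ be the average of $P$ at scale $r_j$, and let $Y_j$ be the average of $g$ divided by $r_j$. The classical method of translations shows that $\E[X_jY_j]\lesssim d_j^2$. So where $Y_j\gg d_j$ there is almost no pressure, and the solid ignores the $j$-th octave. Where $Y_j\ll d_j$ the solid follows that octave. The obstruction to Persson's picture is the intermediate case $Y_j\approx d_j$.

We exclude this case at most scales by a sign argument. At a point where $g$ is negligible, $Y_j$ is a nonnegative number and also an oscillating function of frequency about $2^j$. A sum of $N$ such functions has size $\sqrt N$ by orthogonality, and so most of the nonnegative terms must be small. The same mechanism lies behind the Marcinkiewicz integral and the differentiability theorems of Stein and Zygmund \cite[Chapters I and VIII]{St}.

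At a scale where the dichotomy holds, we compare the solution with the natural guess by monotonicity, in the manner of Minty \cite{Mi}. The only term which is quadratic in the unknown solution has a good sign. Every other term contains a Gaussian factor, and so no higher integrability of $P$ is needed.

Adding up the scales shows that $X_j$ is close to the random walk $p+W_j$, stopped when the gap opens. As $X_j\geq0$, the walk cannot go far below zero before it stops. As $P=0$ where the gap is open, it can only stop near zero. This identifies the stopping time. Finally, that time is unlikely to fall near any prescribed scale, and this upgrades the dichotomy from most scales to every scale.

\section{Apparent Contact Sets and The Dichotomy}\label{sec:Dichotomy}

\subsection{Estimates From Translations}
By (\ref{eq:Q}) and (\ref{eq:Envelope}),
\begin{equation}\label{eq:QTerms}
\al_i^2s_i^2r_i\leq2^{-3|i-j|/4}d_j^2r_j\qquad\text{if }|y|\leq r_j .
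\end{equation}
Also $Q(sy)\leq\max\{1,s\}^2Q(y)$ for $s>0$. Therefore, for all $y$ and $j$,
\begin{equation}\label{eq:QBound}
[\del_yh]^2\lesssim Q(y)\lesssim(1+|y|/r_j)^2d_j^2r_j .
\end{equation}

\begin{lem}\label{lem:Translation}
For all $y\in\R^2$ and $j\in\Z$,
\begin{gather*}
\ip{\del_yP}{\del_yg}\leq0,\qquad[\del_yg]^2+\ip{P}{g(\cdot+y)}\lesssim Q(y),\\
\norm{\Delta_jg}_2\lesssim d_jr_j,\qquad\norm{\Delta_jP}_2\lesssim d_j .
\end{gather*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Translation}]
Since $Pg=0$,
\[
\ip{\del_yP}{\del_yg}=-\ip P{g(\cdot+y)}-\ip P{g(\cdot-y)},
\]
and both pairings on the right are nonnegative. As $\del_yP=M\del_yg+M\del_yh$, we obtain
\[
\Gamma^{-1}[\del_yg]^2+\ip P{g(\cdot+y)}\leq[\del_yh][\del_yg].
\]
This gives the first two claims. Now take $y=r_j\ee_1$ and $y=r_j\ee_2$, and use (\ref{eq:QBound}) together with
\begin{equation}\label{eq:TwoShifts}
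|e^{ir_jk_1}-1|^2+|e^{ir_jk_2}-1|^2\gtrsim1\qquad\text{on }\tilde O_j .
\end{equation}
The result is $2^j\norm{\Delta_jg}_2^2\lesssim d_j^2r_j$. The last claim follows from $\Delta_jP=M\Delta_j(h+g)$.
\end{proof}

Let $\varphi(x)=c(1+|x|)^{-6}$, normalized to have integral one. It has finite second moments, and
\begin{gather}
|1-\hat\varphi(k)|\lesssim\min\{1,|k|^2\},\qquad|\hat\varphi(k)|\lesssim|k|^{-1},\label{eq:PhiHat}\\
\varphi_l(\cdot+y)\leq64\,\varphi_l\ \text{ if }|y|\leq r_l,\qquad\varphi_i\leq4^{i-l}\varphi_l\ \text{ if }i\geq l.\label{eq:Harnack}
\end{gather}
Define
\[
X_j=\varphi_j*P\geq0,\qquad Y_j=\frac{\varphi_j*g}{r_j}\geq0,\qquad Z_j=Y_j-\frac g{r_j},\qquad X_\infty=P .
\]

\begin{lem}\label{lem:Averages}
For every $j\in\Z$ and every $I\subset\Z$,
\[
\E[X_jY_j]\lesssim d_j^2,\qquad\norm{Z_j}_2\lesssim d_j,\qquad\Big\lVert\sum_{j\in I}d_jZ_j\Big\rVert_2^2\lesssim\sum_{j\in I}d_j^4 .
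\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Averages}]
We have $\E[X_jY_j]=r_j^{-1}\int(\varphi_j*\varphi_j)(y)\ip P{g(\cdot+y)}\,dy$. So the first bound follows from Lemma \ref{lem:Translation} and (\ref{eq:QBound}). The function $Z_j$ has mean zero on $\T$, and by (\ref{eq:PhiHat}),
\[
\norm{\Delta_iZ_j}_2\lesssim\min\{1,4^{i-j}\}\,d_ir_i/r_j=2^{-|i-j|}d_i\leq2^{-|i-j|/2}d_j .
\]
The other two bounds follow from Plancherel's theorem and Young's inequality on $\Z$.
\end{proof}

\subsection{The Dichotomy At Most Scales}

\begin{DEF}\label{def:Apparent}
The apparent contact set at scale $j$ is $S_j=\{g\leq d_jr_j\}$. Its defect is
\[
\beta_j=\E\Big[\one_{S_j}\min\Big\{1,\frac{Y_j}{d_j}\Big\}+\one_{S_j^c}\min\Big\{1,\frac{d_j}{Y_j}\Big\}\Big].
\]
\end{DEF}

By (\ref{eq:Envelope}), $d_{j+1}r_{j+1}\leq2^{-7/8}d_jr_j$. Hence the sets $S_j$ decrease, their union $S_{-\infty}$ is the whole space, and their intersection is the true contact set $S_\infty=\{g=0\}$. We define the random index $J\in\Z\cup\{\infty\}$ by
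\[
S_j=\{J\geq j\}.
\]

\begin{lem}\label{lem:Dichotomy}
For all $j\in\Z$ and all integers $n\geq0$,
\begin{equation}\label{eq:OpenGap}
\E\big[\one_{S_j^c}\min\{1,d_j/Y_j\}\big]\lesssim\P(S_{j-n}\setminus S_j)+2^{-n/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:MostScales}
\sum_jd_j^2\beta_j\lesssim\ep^{1/2}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Dichotomy}]
Outside $S_{j-n}$ we have $g/r_j>2^{n/2}d_j$. So there, one of $Y_j$ and $|Z_j|$ exceeds $2^{n/2}d_j/2$. Lemma \ref{lem:Averages} and Chebyshev's inequality give (\ref{eq:OpenGap}).

A point belongs to $S_{j-n}\setminus S_j$ for at most $n$ values of $j$. With $n=\lceil1/\ep\rceil$, the second terms of the $\beta_j$ therefore contribute at most $C(n\ep^2+2^{-n/2})\lesssim\ep$ to (\ref{eq:MostScales}).

For the first terms, cut $\Z$ into $O(1/\ep)$ intervals $I$, each of weight at most $2\ep$. At a given point, the set $\{j\leq J\}$ consists of whole intervals and at most one partial interval. The partial interval contributes at most $2\ep$. On the whole intervals we use
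\[
d_j^2\min\{1,Y_j/d_j\}\leq d_jY_j=d_jg/r_j+d_jZ_j .
\]
If $J=\infty$ then $g=0$. If $J<\infty$ then $\sum_{j\leq J}d_jg/r_j\lesssim d_Jg/r_J\leq\ep^2$, because $d_j/r_j$ grows geometrically. Consequently
\[
\sum_{j\leq J}d_j^2\min\{1,Y_j/d_j\}\lesssim\ep+\sum_I\Big|\sum_{j\in I}d_jZ_j\Big| .
\]
By Lemma \ref{lem:Averages}, each of the $O(1/\ep)$ inner sums has norm $\lesssim\ep^{3/2}$ in $L^2$. This proves (\ref{eq:MostScales}).
\end{proof}

\section{Solving The Problem At One Scale}\label{sec:OneScale}

\subsection{A Smooth Cutoff and A Commutator}
Fix a Schwartz function $\psi\geq0$ with integral one and with $\hat\psi$ supported in $\{|k|\leq1/4\}$. Put
\[
\chi_l=\psi_l*\one_{S_l}.
\]
Then $0\leq\chi_l\leq1$. If $l\leq i$ and $\xi$ has spectrum in $O_i$, then $\chi_l\xi$ has spectrum in $\tilde O_i$.

\begin{lem}\label{lem:Cutoff}
We have $\norm{\del_y\one_{S_l}}_1\lesssim(1+|y|/r_l)\beta_l$ and $\norm{\chi_l-\one_{S_l}}_1\lesssim\beta_l$.
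\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Cutoff}]
Suppose that $|x-x'|\leq r_l$, $x\in S_l$ and $x'\notin S_l$. By (\ref{eq:Harnack}), either $Y_l(x)\geq d_l/8$ or $Y_l(x')\leq8d_l$. Markov's inequality now gives the first bound for $|y|\leq r_l$. A longer translation is a sum of short ones. The second bound follows by integrating the first against $\psi_l$.
\end{proof}

The symbol $m$ is not smooth near the line $k_1=0$ uniformly in $v$. This is the reason for (\ref{eq:A2}).

\begin{lem}\label{lem:Commutator}
Let $l\leq i$, and let $\xi=b(D)\Delta_ih$ with $|b|\lesssim\al$ on $O_i$. Suppose that
\begin{equation}\label{eq:Admissible}
|a(k)|\lesssim1\quad\text{and}\quad|k_1|\,|a(k)-a(k')|\lesssim|k-k'|\qquad\text{for }k,k'\in\tilde O_i .
\end{equation}
Then
\[
\norm{a(D)(\chi_l\xi)-\chi_l\,a(D)\xi}_2\lesssim\big(2^{(l-i)/3}+\ep^{1/2}\big)\al s_ir_i .
\]
\end{lem}

Condition (\ref{eq:Admissible}) holds for a bounded symbol with Lipschitz constant $\lesssim r_i$ on $\tilde O_i$. By (\ref{eq:SymbolBounds}) it also holds for the product of such a symbol with $E(vk_1)$. In particular it holds for $r_im(k)$ and for $(r_i|k|)^{1/2}$.

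\begin{proof}[Proof of Lemma \ref{lem:Commutator}]
Put $\theta=2^{l-i}$ and $\eta=\max\{\theta^{2/3},\ep\}$. By (\ref{eq:A2}), the part of $\xi$ with $|k_1|\leq\eta|k|$ has norm $\lesssim\eta^{1/2}\al s_ir_i$. The same is then true of its commutator.

Tile the frequency plane by squares $B$ of side $2^l$, and decompose the rest of $\xi$ accordingly as $\sum_B\xi_B$. For each nonzero $\xi_B$ fix one of its frequencies, $k^B$. The spectra of $\xi_B$ and $\chi_l\xi_B$ lie in $\tilde O_i$, within distance $2^{l+1}$ of $k^B$. Since $|k^B_1|>\eta2^{i-1}$, we have $|a-a(k^B)|\lesssim\theta/\eta$ on these spectra. The commutator equals
\[
\sum_B\big(a(D)-a(k^B)\big)(\chi_l\xi_B)-\chi_l\sum_B\big(a(D)-a(k^B)\big)\xi_B .
\]
In each sum the spectra have bounded overlap. As $0\leq\chi_l\leq1$, the norm is $\lesssim(\theta/\eta)\norm\xi_2$. To finish, note that $\eta^{1/2}+\theta/\eta\lesssim\theta^{1/3}+\ep^{1/2}$.
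\end{proof}

\subsection{How The Defect Controls The Displacement}
The next lemma says that, near a given scale, $u$ follows $h$ on the apparent contact set and does not oscillate off it.

\begin{lem}\label{lem:OneScale}
Let $j\in\Z$, $n\geq2$, $l=j-2n$ and $y\in\R^2$. Put
\[
\xi=\sum_{|i-j|\leq n}\del_y\Delta_ih,\qquad\beta=\beta_l+\norm{\del_y\one_{S_l}}_1,\qquad K=\al_j^2d_j^2r_j ,
\]
and suppose that
\begin{equation}\label{eq:Concentrated}
\al_i^2s_i^2r_i\lesssim2^{-3|i-j|/4}K\qquad\text{for all }i .
\end{equation}
Then
\[
[\del_yu-\chi_l\xi]^2\lesssim\big(2^{-2n/3}+\ep+2^{14n}\beta^{1/16}\big)K .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:OneScale}]
Write $\chi=\chi_l$ and $\xi_i=\del_y\Delta_ih$. In this proof $|i-j|\leq n$, so that $n\leq i-l\leq3n$. By (\ref{eq:Concentrated}),
\begin{equation}\label{eq:Tail}
[\xi]^2\lesssim K,\qquad[\del_yh-\xi]^2\lesssim2^{-3n/4}K .
\end{equation}
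Let $z=\del_yg+(1-\chi)\xi$. Since $\del_yu-\chi\xi=z+(\del_yh-\xi)$, it is enough to estimate $[z]$.

\emph{Step 1: monotonicity.} We have $Mz=\del_yP-\chi M\xi+R$, where
\[
R=-M(\del_yh-\xi)-\sum_i\big(M(\chi\xi_i)-\chi M\xi_i\big).
\]
The $i$-th term of the sum has spectrum in $\tilde O_i$. Thus $R$ has mean zero on $\T$, and Lemma \ref{lem:Commutator}, (\ref{eq:Concentrated}) and (\ref{eq:Tail}) give $[R]_*^2\lesssim(2^{-2n/3}+\ep)K$. Expand $\ip{Mz}z$ and discard the term $\ip{\del_yP}{\del_yg}\leq0$. We obtain
\begin{equation}\label{eq:Minty}
\begin{split}
\Gamma^{-1}[z]^2\leq{}&[R]_*[z]+\ip{\del_yP}{(1-\chi)\xi}\\
&-\ip{\del_yg}{\chi M\xi}-\ip{\chi(1-\chi)M\xi}{\xi}.
\end{split}
\end{equation}
It remains to bound the last three terms by $C2^{14n}\beta^{1/16}K$. By Lemma \ref{lem:Cutoff}, the last one is at most
\[
\norm{\chi(1-\chi)}_2\norm{M\xi}_4\norm\xi_4\lesssim\beta^{1/2}2^{2n}[\xi]^2,
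\]
which is acceptable because $\beta\leq2$.

\emph{Step 2: two good sets.} Define
\begin{align*}
U&=S_l\cap\big\{\max\{Y_l,Y_l(\cdot+y)\}\leq\beta^{1/2}d_l\big\},\\
U'&=S_l^c\cap\big\{\max\{X_l,X_l(\cdot+y)\}\leq\beta^{1/4}d_l\big\}.
\end{align*}
We claim that
\begin{equation}\label{eq:GoodSets}
\norm{\chi-\one_U}_4+\norm{1-\chi-\one_{U'}}_4\lesssim\beta^{1/16}.
\end{equation}
We may assume $\beta\leq1$. By Definition \ref{def:Apparent}, outside an event of probability $2\beta^{1/2}$ we have $Y_l\leq\beta^{1/2}d_l$ on $S_l$ and $Y_l\geq\beta^{-1/2}d_l$ on $S_l^c$. By Lemma \ref{lem:Averages}, $X_lY_l\leq\beta^{-1/4}d_l^2$ outside an event of probability $C\beta^{1/4}$. The same statements hold at the translated point, and $\one_{S_l}=\one_{S_l}(\cdot+y)$ outside an event of probability $\beta$. Hence $\P(S_l\setminus U)+\P(S_l^c\setminus U')\lesssim\beta^{1/4}$. Together with Lemma \ref{lem:Cutoff} this gives (\ref{eq:GoodSets}).

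\emph{Step 3: the mixed terms.} Let $\zeta$ be a real radial Schwartz function with $\hat\zeta=1$ on $\tilde O_0$ and $\hat\zeta$ supported in $\{1/8\leq|k|\leq4\}$. Put $F_i=\zeta_i*\del_yg$ and $G_i=\zeta_i*\del_yP$. By Lemma \ref{lem:Translation},
\[
\norm{F_i}_2\lesssim\al_id_ir_i,\qquad\norm{G_i}_2\lesssim\al_id_i .
\]
We also have $|\del_y\zeta_i|\lesssim\al_i(\varphi_i+\varphi_i(\cdot+y))$. Since $g$ and $P$ are nonnegative, (\ref{eq:Harnack}) and (\ref{eq:Envelope}) yield
\begin{align*}
|F_i|&\lesssim4^{i-l}\beta^{1/2}\al_id_lr_l\leq16^{i-l}\beta^{1/2}\al_id_ir_i&&\text{on }U,\\
|G_i|&\lesssim4^{i-l}\beta^{1/4}\al_id_l\leq16^{i-l}\beta^{1/4}\al_id_i&&\text{on }U'.
\end{align*}
The function $(1-\chi)\xi_i$ has spectrum in $\tilde O_i$, and $\norm{\xi_i}_4\lesssim\al_id_ir_i$. Therefore
\begin{align*}
|\ip{\del_yP}{(1-\chi)\xi_i}|&=|\ip{G_i}{(1-\chi)\xi_i}|\\
&\leq\norm{G_i\one_{U'}}_\infty\norm{\xi_i}_1+\norm{G_i}_2\norm{1-\chi-\one_{U'}}_4\norm{\xi_i}_4\\
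&\lesssim2^{12n}\beta^{1/16}\al_i^2d_i^2r_i .
\end{align*}
The same argument, with $F_i$, $U$ and $\norm{M\xi_i}_4\lesssim\al_id_i$, gives the same bound for $|\ip{\del_yg}{\chi M\xi_i}|$. Finally $\al_i\leq\max\{1,2^{i-j}\}\al_j$, so $\al_i^2d_i^2r_i\leq2^{5n/4}K$. Summing over the $2n+1$ values of $i$ and returning to (\ref{eq:Minty}) completes the proof.
\end{proof}

\section{Summing Over The Scales}\label{sec:Summing}

Fix a smooth radial function $0\leq\vartheta\leq1$, supported in $\{1/2\leq|k|\leq2\}$, with $\sum_j\vartheta(r_jk)=1$ for $k\neq0$. Write $P^j=\vartheta(r_jD)P$ and $f^j=\vartheta(r_jD)f$.

\begin{lem}\label{lem:PressurePieces}
Let $n$ be the integer with $2^n\leq\ep^{-1/512}<2^{n+1}$. Then
\[
\sum_j\norm{P^j-\one_{S_{j-2n}}f^j}_2^2\lesssim\ep^{1/768}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:PressurePieces}]
Fix $j$, and put $l=j-2n$ and $\omega_j=2^{-2n/3}+\ep+2^{14n}\beta_l^{1/16}$. For $\kappa=1,2$ we apply Lemma \ref{lem:OneScale} with $y=r_j\ee_\kappa$, and call the corresponding field $\xi^\kappa$. Condition (\ref{eq:Concentrated}) is (\ref{eq:QTerms}), and $\beta\lesssim\beta_l$ by Lemma \ref{lem:Cutoff}. Define
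\[
a_\kappa(k)=\frac{r_jm(k)\,\vartheta(r_jk)\,(e^{-ir_jk_\kappa}-1)}{|e^{ir_jk_1}-1|^2+|e^{ir_jk_2}-1|^2}
\]
on the support of $\vartheta(r_j\,\cdot)$, and $a_\kappa=0$ elsewhere. By (\ref{eq:TwoShifts}), these symbols satisfy (\ref{eq:Admissible}) for $|i-j|\leq3$. They vanish on $\tilde O_i$ for all other $i$. Moreover
\[
P^j=2^j\sum_\kappa a_\kappa(D)\del_{r_j\ee_\kappa}u,\qquad f^j=2^j\sum_\kappa a_\kappa(D)\xi^\kappa .
\]
In the first formula we replace $\del_{r_j\ee_\kappa}u$ by $\chi_l\xi^\kappa$, then commute $\chi_l$ with $a_\kappa(D)$, and then replace $\chi_l$ by $\one_{S_l}$. Lemmas \ref{lem:OneScale}, \ref{lem:Commutator} and \ref{lem:Cutoff} bound the three errors, and give
\[
\norm{P^j-\one_{S_l}f^j}_2^2\lesssim\omega_jd_j^2 .
\]
Now $d_j^2\leq2^{n/2}d_l^2$, and $\sum_ld_l^2\beta_l^{1/16}\lesssim\ep^{1/32}$ by (\ref{eq:MostScales}) and H\"older's inequality. Hence $\sum_j\omega_jd_j^2\lesssim2^{-2n/3}+\ep+2^{15n}\ep^{1/32}\lesssim\ep^{1/768}$.
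\end{proof}

Recall that $W_j=\sum_{i\leq j}\Delta_if$. This is a random walk with independent Gaussian steps, and the $i$-th step has variance at most $s_i^2$. We set $W_{-\infty}=0$ and $W_\infty=f$. Note that $J$ depends on all of $h$, and is not a stopping time for $W$.

\begin{prop}\label{prop:Walk}
Let $\gam_1=1/2000$. There is a random variable $\Theta\geq0$ with $\E\Theta\lesssim\ep^{\gam_1}$ such that
\begin{equation}\label{eq:StaysAbove}
p+W_i\geq-\Theta\qquad\text{for all }i\leq J .
\end{equation}
Moreover, for every $j\in\Z\cup\{\infty\}$,
\begin{equation}\label{eq:StoppedWalk}
\E|X_j-p-W_{j\wedge J}|\lesssim\ep^{\gam_1}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:Walk}]
\emph{Step 1: blocks.} Put $\rho=\ep^{1/16}$, and call $l$ good if $\beta_l\leq\ep^{1/4}$. By (\ref{eq:MostScales}), the other indices have total weight at most $C\ep^{1/4}<\rho$. Cut $\Z$ into intervals with weights between $\rho$ and $3\rho$, and choose a good index in each. This gives good indices $l_1<\dots<l_N$ with $N\lesssim1/\rho$. Set $l_0=-\infty$, $l_{N+1}=\infty$ and $\chi_{-\infty}=1$. Each block $I_a=\{j\in\Z:l_a<j\leq l_{a+1}\}$, $0\leq a\leq N$, has weight at most $6\rho$.

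\emph{Step 2: freezing the cutoff in each block.} For $j\in I_a$ let
\[
R_j=P^j-\chi_{l_a}f^j .
\]
Take $n$ from Lemma \ref{lem:PressurePieces}. At a given point, $\one_{S_{j-2n}}\neq\one_{S_j}$ for at most $2n$ values of $j$. There is also at most one block $I_a$ containing a $j$ with $\one_{S_j}\neq\one_{S_{l_a}}$. With Lemma \ref{lem:Cutoff}, this gives
\[
\sum_a\sum_{j\in I_a}d_j^2\norm{\one_{S_{j-2n}}-\chi_{l_a}}_1\lesssim n\ep^2+\rho+\ep^{1/4}\lesssim\rho .
\]
If $|F|\leq1$ then $\norm{Ff^j}_2^2\lesssim d_j^2\norm F_1^{1/2}$. So Lemma \ref{lem:PressurePieces} and the Cauchy--Schwarz inequality yield
\[
\sum_j\norm{R_j}_2^2\lesssim\ep^{1/768}+\rho^{1/2}\lesssim\ep^{1/768}.
\]
The spectrum of $R_j$ lies in $\{2^{j-2}\leq|k|\leq2^{j+2}\}$. Hence the $R_j$ are orthogonal within each residue class of $j$ modulo $5$. The Rademacher--Menshov inequality \cite[Chapter XIII]{Zy} states that orthogonal functions $F_0,\dots,F_N$ satisfy
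\[
\Big\lVert\max_b\Big|\sum_{a\leq b}F_a\Big|\Big\rVert_2\leq C\log(N+2)\Big(\sum_a\norm{F_a}_2^2\Big)^{1/2}.
\]
Applying it to the block sums in each residue class, we find
\begin{equation}\label{eq:MaxError}
\E\max_{1\leq b\leq N+1}\Big|\sum_{j\leq l_b}R_j\Big|\lesssim\ep^{1/1536}\log(1/\ep)\lesssim\ep^{\gam_1}.
\end{equation}

\emph{Step 3: partial sums.} By (\ref{eq:PhiHat}), the symbols $\hat\varphi(r_lk)$ and $\sum_{j\leq l}\vartheta(r_jk)$ differ by $O(2^{-|i-l|})$ on $O_i$. With Lemma \ref{lem:Translation} we get, for every $l$,
\begin{equation}\label{eq:LowPass}
\Big\lVert X_l-p-\sum_{j\leq l}P^j\Big\rVert_2+\Big\lVert W_l-\sum_{j\leq l}f^j\Big\rVert_2\lesssim\ep .
\end{equation}
Also $\norm{\chi_{l_a}-\one_{S_{l_a}}}_2\lesssim\ep^{1/8}$. We make these replacements in (\ref{eq:MaxError}), at a total cost $\lesssim N\ep^{1/8}\lesssim\ep^{1/16}$. It follows that
\[
\Theta_1=\max_{1\leq b\leq N+1}\Big|X_{l_b}-p-\sum_{a<b}\one_{S_{l_a}}(W_{l_{a+1}}-W_{l_a})\Big|
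\]
satisfies $\E\Theta_1\lesssim\ep^{\gam_1}$.

Let $\Theta_2$ be the largest oscillation of $W$ on one of the intervals $[l_a,l_{a+1}]$. Doob's inequality gives $\E\Theta_2^4\lesssim N\rho^2\lesssim\rho$. If $a\leq N$ is the last index with $l_a\leq J$, then the sum in the definition of $\Theta_1$ telescopes to $W_{l_b\wedge l_{a+1}}$. Hence
\begin{equation}\label{eq:AtBlockEnds}
|X_{l_b}-p-W_{l_b\wedge J}|\leq\Theta_1+\Theta_2\qquad\text{for }1\leq b\leq N+1 .
\end{equation}

Put $\Theta=\Theta_1+2\Theta_2$. Given $i\leq J$, choose $a$ with $l_a\leq i\leq l_{a+1}$. If $a\geq1$, then $X_{l_a}\geq0$ and (\ref{eq:AtBlockEnds}) give $p+W_{l_a}\geq-\Theta_1-\Theta_2$. This is trivially true for $a=0$, and (\ref{eq:StaysAbove}) follows.

For $j=\infty$, (\ref{eq:StoppedWalk}) follows from (\ref{eq:AtBlockEnds}) with $b=N+1$. For $j\in I_a$ we use $b=a+1$. Here $|W_{j\wedge J}-W_{l_{a+1}\wedge J}|\leq\Theta_2$, and $\norm{X_j-X_{l_{a+1}}}_2\lesssim\rho^{1/2}$ by (\ref{eq:LowPass}) and Lemma \ref{lem:Translation}.
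\end{proof}

\section{The Friction Law and Proof of Theorems \ref{thm:Friction} and \ref{thm:Contact}}\label{sec:Proofs}

We now fix
\[
\gam_2=\gam_1/4,\qquad\gam=\gam_2/1536,
\]
and assume (\ref{eq:Regime}). In particular $p\geq\ep^{\gam_2}$. For $j\in\Z\cup\{\infty\}$ define
\begin{equation}\label{eq:RunningMin}
w_j=\inf_{i\leq j}(p+W_i),\qquad T_j=\{w_j>0\}.
\end{equation}
The walk has only finitely many nonzero steps, so $T_\infty=T$.

\subsection{The Dichotomy At Every Scale}

\begin{lem}\label{lem:EveryScale}
For every $j\in\Z\cup\{\infty\}$,
\begin{equation}\label{eq:Identify}
\P(S_j\triangle T_j)+|\P(T_j)-A(2^j)|\lesssim\ep^{\gam_2}.
\end{equation}
Moreover $\beta_j\lesssim\ep^{\gam_2}$ for every $j\in\Z$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:EveryScale}]
Let $\eta=\ep^{\gam_1/2}$. By Proposition \ref{prop:Walk}, outside an event of probability $C\eta$ we have $\Theta\leq\eta$ and $|P-p-W_J|\leq\eta$. We work outside that event. On $S_j$ we have $j\leq J$, and so $w_j\geq-\eta$. On $S_j^c$ we have $J<j$ and $g>0$, so $P=0$ and $w_j\leq p+W_J\leq\eta$. Thus $S_j$ and $T_j$ can differ only where $|w_j|\leq\eta$. Since $\eta/p\leq\ep^{\gam_2}$, Lemma \ref{lem:Walk} gives (\ref{eq:Identify}).

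Now let $j\in\Z$ and $n=\lceil1/\ep\rceil$. By (\ref{eq:Identify}) and (\ref{eq:ALipschitz}),
\[
\P(S_{j-n}\setminus S_j)=\P(S_{j-n})-\P(S_j)\lesssim\ep^{\gam_2}+n\ep^2/p^2\lesssim\ep^{\gam_2}.
\]
So (\ref{eq:OpenGap}) bounds the second term of $\beta_j$.

For the first term, discard an event of probability $C\ep^{\gam_2}$ so that on the rest of $S_j$ we have $w_j>\eta$ and, by (\ref{eq:StoppedWalk}), $|X_j-p-W_j|\leq\eta/2$. There $X_j\geq\eta/2$, and hence $Y_j/d_j\leq2X_jY_j/(\eta d_j)$. By Lemma \ref{lem:Averages}, the right side has expectation $\lesssim\ep/\eta\leq\ep^{\gam_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Contact}]
The first two claims follow from (\ref{eq:Identify}) with $j=\infty$. For the third, write
\[
P-(p+f)\one_T=\one_{S_\infty}(P-p-W_J)+(p+f)(\one_{S_\infty}-\one_T).
\]
The first term is controlled by (\ref{eq:StoppedWalk}). The second has $L^1$ norm $\lesssim(p+1)\ep^{\gam_2/2}$, by the Cauchy--Schwarz inequality.
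\end{proof}

\subsection{The Displacement Spectrum and The Drag}

\begin{proof}[Proof of Proposition \ref{prop:Spectrum}]
Let $y\neq0$. Define $j_*$ by $r_{j_*+1}<|y|\leq r_{j_*}$, and let $j$ be the point of $[j_0,j_1]$ nearest to $j_*$. We first check that
\begin{equation}\label{eq:Window}
\al_i^2r_i\leq4\cdot2^{-|i-j|}\al_j^2r_j\qquad\text{whenever }s_i\neq0 .
\end{equation}
If $j=j_*$, this holds because $\al_j>1/2$ and $\al_i\leq\min\{1,2^{i-j}\}$. If $j<j_*$, then $j=j_1$, so $i\leq j+1\leq j_*$ and $\al_i=2^{i-j}\al_j$. If $j>j_*$, then $j=j_0$, so $i\geq j-1$ and $\al_j=1$. This proves (\ref{eq:Window}).

By (\ref{eq:A3}) and (\ref{eq:Window}), condition (\ref{eq:Concentrated}) holds. Also $d_j\leq\Gamma s_j$, so that $K\lesssim Q(y)$.

Choose $n$ with $2^n\leq\ep^{-\gam_2/256}<2^{n+1}$, and let $l$, $\xi$ and $\beta$ be as in Lemma \ref{lem:OneScale}. We claim that $\beta\lesssim\ep^{\gam_2}$. If $|y|\leq r_j$, this follows from Lemmas \ref{lem:Cutoff} and \ref{lem:EveryScale}. Otherwise $j=j_0$, so $V(2^l)=0$ and $A(2^l)=1$. In that case Lemma \ref{lem:EveryScale} gives $\beta\leq\beta_l+2\P(S_l^c)\lesssim\ep^{\gam_2}$.

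Let $\Lambda=|D|^{1/2}$, so that $[F]=\norm{\Lambda F}_2$. We have
\begin{align*}
\norm{\Lambda\del_yu-\Lambda(\chi_l\xi)}_2^2&\lesssim\ep^{\gam_2/384}Q(y)&&\text{by Lemma \ref{lem:OneScale}},\\
\norm{\Lambda(\chi_l\xi)-\chi_l\Lambda\xi}_2^2&\lesssim\ep^{\gam_2/384}Q(y)&&\text{by Lemma \ref{lem:Commutator}},\\
\norm{(\chi_l-\one_{T_l})\Lambda\xi}_2^2&\lesssim\ep^{\gam_2/2}Q(y)&&\text{by Lemmas \ref{lem:Cutoff} and \ref{lem:EveryScale}}.
\end{align*}
Since $[\xi]^2\lesssim Q(y)$ and $\gam_2/768=2\gam$, it follows that
\[
\big|[\del_yu]^2-\norm{\one_{T_l}\Lambda\xi}_2^2\big|\lesssim\ep^{2\gam}Q(y).
\]
At each fixed $x$, the event $T_l$ depends only on the octaves $i\leq l$ of $h$, while $\Lambda\xi$ depends only on the octaves $i\geq j-n>l$. They are therefore independent, and by stationarity
\[
\norm{\one_{T_l}\Lambda\xi}_2^2=\P(T_l)\sum_{|i-j|\leq n}\sum_{k\in O_i}|k|\,|e^{ik\cdot y}-1|^2\Phi_k .
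\]
For the frequencies in this sum, $|\P(T_l)-A(|k|)|\lesssim\ep^{\gam_2}$ by (\ref{eq:Identify}) and (\ref{eq:ALipschitz}). By (\ref{eq:Tail}), the remaining frequencies contribute at most $C2^{-3n/4}Q(y)\lesssim\ep^{2\gam}Q(y)$ to $\sum_k|k||e^{ik\cdot y}-1|^2A(|k|)\Phi_k$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Friction}]
Since $g\in H^1(\T)$, we have $\nabla g=0$ a.e.\ on $\{g=0\}$. Since $P=0$ a.e.\ elsewhere, $P\,\partial_1g=0$. Therefore the drag equals the dissipation:
\[
p\mu=\ip P{\partial_1u}=\ip{Mu}{\partial_1u}=\sum_kk_1\im m(k)\,\E|\hat u_k|^2 .
\]
By (\ref{eq:Symbol}), $k_1\im m(k)=\int b_{vt}(k)\,\nu(dt)$, where
\[
b_\ell(k)=\frac{|k|\,\ell k_1^2}{1+\ell^2k_1^2}=\frac{|k|}{2\ell}\int_0^\infty|e^{is\ell k_1}-1|^2e^{-s}\,ds .
\]
We apply Proposition \ref{prop:Spectrum} with $y=s\ell\ee_1$ and use $Q(s\ell\ee_1)\leq(1+s)^2Q(\ell\ee_1)$. Integrating in $s$ and $t$ gives
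\begin{equation}\label{eq:DragError}
p\,|\mu-\muP|\lesssim\ep^{2\gam}\int\frac{Q(vt\ee_1)}{vt}\,\nu(dt).
\end{equation}
The integral is positive, and it is finite because $Q(\ell\ee_1)/\ell$ is bounded.

It remains to bound $\muP$ from below. By (\ref{eq:A2}) with $\eta=1/(2\Gamma)$, at least half of each $s_i^2$ is carried by frequencies with $|k_1|>|k|/(2\Gamma)$. For such $k\in O_i$ we have $\ell\,b_\ell(k)\gtrsim\al_i(\ell\ee_1)^2r_i|k|^2$. Hence $\sum_kb_\ell(k)\Phi_k\gtrsim Q(\ell\ee_1)/\ell$. Also $V\leq1$, so $A\geq\erf(p/\sqrt2)\gtrsim\ep^\gam$. Thus
\[
p\,\muP\gtrsim\ep^\gam\int\frac{Q(vt\ee_1)}{vt}\,\nu(dt).
\]
Dividing (\ref{eq:DragError}) by this inequality proves the theorem.
\end{proof}

\section{Appendix-- Two Auxiliary Facts}\label{sec:Appendix}

\subsection{Solvability of (\ref{eq:Main})}

\begin{lem}\label{lem:Existence}
For each real trigonometric polynomial $h$ and each $p>0$, problem (\ref{eq:Main}) has a unique solution $u\in H^1(\T)$. It depends continuously on the coefficients of $h$.
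\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Existence}]
Here $h$ is fixed, and the pairings and seminorms involve only the average over $\T$. The theorem of Lions and Stampacchia \cite{LiSt} says that a variational inequality on a nonempty closed convex subset of a Hilbert space is uniquely solvable if its bilinear form is bounded and coercive. Symmetry is not required. We apply it to $M+\eta$, with $\eta>0$, on the cone of nonnegative functions in $H^{1/2}(\T)$. It gives $g_\eta\geq0$ with
\[
P_\eta=p+Mh+Mg_\eta+\eta g_\eta\geq0,\qquad\ip{P_\eta}{g_\eta}=0 .
\]
The last identity implies $p\ip1{g_\eta}+\Gamma^{-1}[g_\eta]^2\leq[h][g_\eta]$. The computation in the proof of Lemma \ref{lem:Translation} gives $[\del_yg_\eta]\leq\Gamma[\del_yh]$ for all $y$. So the $g_\eta$ are bounded in $H^{3/2}$, and a subsequence converges in $H^1$ as $\eta\to0$. If $g$ is the limit, then $u=h+g$ solves (\ref{eq:Main}).

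Two solutions satisfy $\Gamma^{-1}[g-g']^2\leq\ip{P-P'}{g-g'}\leq0$. Hence $g-g'$ is a constant $c$ and $P=P'$. Then $pc=\ip P{g-g'}=0$. Continuity follows from uniqueness and the bound in $H^{3/2}$.
\end{proof}

\subsection{Facts About The Random Walk}

\begin{lem}\label{lem:Walk}
Let $w_j$ and $T_j$ be given by (\ref{eq:RunningMin}). For $j\in\Z\cup\{\infty\}$ and $\eta\geq\ep^{1/4}$,
\[
\P(|w_j|\leq\eta)+|\P(T_j)-A(2^j)|\lesssim\eta/p+\ep .
\]
Moreover, if $j\in\Z$ and $2^{j-n}\leq q\leq q'\leq2^j$, then
\begin{equation}\label{eq:ALipschitz}
0\leq A(q)-A(q')\lesssim n\ep^2/p^2 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Walk}]
The sequence $(W_i)$ has the law of $(B(t_i))$, where $B$ is a standard Brownian motion and $t_i=V(2^i)$. The increments $t_i-t_{i-1}$ are at most $\ep^2$, and their sum is at most one. So the largest oscillation of $B$ on one of the intervals $[t_{i-1},t_i]$ has fourth moment $\lesssim\ep^2$. It exceeds $\ep^{1/4}$ with probability $\lesssim\ep$.

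Outside that event, $w_j$ is within $\ep^{1/4}$ of $p+\min_{[0,t_j]}B$. By the reflection principle, the latter has the law of $p-|B(t_j)|$, which is positive with probability $A(2^j)$. If $t_j>0$, the density of $|B(t_j)|$ at $x$ is at most $1/x$. Hence in all cases $\P(|p-|B(t_j)||\leq2\eta)\lesssim\eta/p$, and the first claim follows. The second holds because $0\leq-\frac{d}{dV}\erf(p/\sqrt{2V})\lesssim p^{-2}$.
\end{proof}

\end{document}
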